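# Subquadratic reset words for aperiodic automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every synchronizing aperiodic automaton with $n$ states has a reset word of length $O(n^{1.99})$. If the automaton is strongly connected, it has one of length $O(n^{3/2}\log^{5/2}n)$. The constants do not depend on the alphabet. The best previous bounds, due to Trahtman and Volkov, were quadratic in both cases.

## 1. Introduction

An *automaton* $\mathcal A=(Q,\Sigma)$ is finite, complete and deterministic. We write $qw$ for the state reached from $q$ by the word $w$. The *rank* of $w$ is $|Qw|$. A *reset word* is a word of rank one, and $\mathcal A$ is *synchronizing* if it has one.

The automaton is *aperiodic* if $qw^k=q$ with $k\ge1$ implies $qw=q$. Equivalently, its transition monoid has no nontrivial subgroup. Subautomata and quotients of aperiodic automata are aperiodic.

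### Previous results

Trahtman [5] proved the Černý conjecture for aperiodic automata. He showed that a synchronizing aperiodic automaton with $n$ states has a reset word of length at most $n(n-1)/2$, and that every strongly connected aperiodic automaton is synchronizing. Volkov [6] improved the bound to $\lfloor n(n+1)/6\rfloor$ in the strongly connected case.

The known lower bounds are linear: $n+\lfloor n/2\rfloor-2$ in general, due to Ananichev [1], and $n-1$ in the strongly connected case. Linear upper bounds are conjectured in both cases [3]. Volkov's list of results [7, item B2] records the two quadratic bounds as the best known. To my knowledge, no $o(n^2)$ bound was known in either case.

### New results

**Theorem 1.** Every strongly connected aperiodic automaton with $n\ge2$ states has a reset word of length $O(n^{3/2}\log^{5/2}n)$.

**Theorem 2.** Every aperiodic automaton with $n$ states has a word of minimum rank of length $O(n^{1.99})$. In particular, every synchronizing aperiodic automaton has a reset word of length $O(n^{1.99})$.

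All implied constants in this paper are absolute. The theorems rule out quadratic growth for aperiodic automata, with a polynomial saving. They do not prove the conjectured linear bounds. The exponent $1.99$ has not been optimized.

Theorem 2 does not follow from Theorem 1, because one must also drive all states out of the nonterminal strongly connected components. Trahtman does this with Rystsov's quadratic bound for automata with a zero state [4], which is tight without aperiodicity.

### Method

Both proofs use the following observation. Suppose that a state $y$ stops moving after $j$ applications of a word $u$. Then

$$(xu,\,y)\,u^j=(x,\,y)\,u^{j+1}.$$

Consider a function on pairs of states that no letter can increase. If moving $x$ alone by $u$ would decrease it, then the word $u^{j+1}$ does decrease it. If instead many states keep moving under $u$, aperiodicity forces $u^n$ to merge many of them. When $u$ is short, either outcome is fast progress.

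For Theorem 1, the function is the distance in a graph that comes from Trahtman's stable partial order. For Theorem 2, it is the position of a pair in the reachability order on pairs.

## 2. Two lemmas

For $V\subseteq Q$, let $\mathcal A_V$ be the automaton on $V\cup\{0\}$ in which every transition leaving $V$ is redirected to a new state $0$, fixed by all letters. If $\mathcal A$ is aperiodic, so is $\mathcal A_V$.

**Standing assumption.** Except in the two subsections that deduce the theorems, we work in an aperiodic automaton with state set $V\cup\{0\}$, where $|V|=n$ and every letter fixes $0$.

Let $d(x,y)$ be the length of a shortest word taking $x$ to $y$. Let $\operatorname{range}(x,w)$ be the number of distinct nonzero states $xp$, where $p$ runs over all prefixes of $w$, including the empty word and $w$. Erasing loops from the path of $x$ gives

$$d(x,xw)\le\operatorname{range}(x,w)\le n. \tag{1}$$

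Call a state $x$ *$(u,j)$-settled* if $xu^j=xu^{j+1}$.

**Lemma 3.** Let $u$ be a word and let $j\ge1$.

(a) Every state is $(u,n)$-settled. Hence $x=x'u$ implies $xu^n=x'u^n$.

(b) If no state of $X$ is $(u,j)$-settled, then $|Xu^n|\le n/j$.

*Proof.* By aperiodicity, any state that occurs twice in the sequence $x,xu,xu^2,\dots$ is fixed by $u$. There are $n+1$ states, which gives (a).

If $x$ is not $(u,j)$-settled, then $x,xu,\dots,xu^{j-1}$ are distinct and nonzero. They have the same image under $u^n$. So every element of $Xu^n$ has at least $j$ preimages in $V$ under $u^n$. ∎

Fix a word $w$, an integer $\ell\ge1$, and a finite family of states $(x_i)_{i\in I}$. A *window* is a pair of words $(p,u)$ such that $pu$ is a prefix of $w$ and $0\le|u|<\ell$. An index $i$ is *hit* in this window if

$$x_ip=x_{i'}pu\quad\text{for some } i'\ne i.$$

Let $\operatorname{hit}(p,u)$ be the number of indices that are hit.

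**Lemma 4.** If $|w|\le L$ and $\ell\le L$, then there are at most $2L\ell$ windows, and

$$\sum_{i\in I}\operatorname{range}(x_i,w)\le\frac{2nL}{\ell}+\sum_{(p,u)}\operatorname{hit}(p,u).$$

*Proof.* There are at most $(L+1)\ell\le2L\ell$ windows. Divide the times $0,\dots,|w|$ into at most $2L/\ell$ blocks of at most $\ell$ consecutive times.

Fix a block and a state $q\in V$. For each index whose trajectory visits $q$ during the block, choose one time of visit. Let $i'$ be an index with the latest chosen time. Every other such index $i$ is hit in the window for which $|p|$ is the time of $i$ and $|pu|$ is the time of $i'$.

The pair $(i,p)$ determines both the block and $q$, so no hit is counted twice. Summing over blocks and states proves the inequality. ∎

## 3. Strongly connected automata

### 3.1. A metric statement

Let $n\ge2$ and $\Lambda=\lceil\log_2 n\rceil$. Let $G$ be an undirected graph on $V\cup\{0\}$ in which $0$ is isolated. Write $\rho$ for distance in $G$, and $B(x,R)$ for the closed ball of radius $R$ about $x$. We assume the following.

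- **(G1)** $\rho(xa,ya)\le\rho(x,y)$ for all states $x,y$ and letters $a$.
- **(G2)** For all $x,y\in V$ there is a word $u$ with $|u|\le n$ and $\rho(xu,y)\le1$.
- **(G3)** For every $x\in V$ there is a word $u$ with $|u|\le2n$ and $B(x,1)u=\{xu\}$.

**Proposition 5.** Each connected component of $G$ is mapped to a single state by some word of length $O(n^{3/2}\Lambda^{5/2})$.

We use three elementary facts. First, by (G1), the image of a connected set under a word is connected.

Second, by splitting a shortest path at distance $R'$ from $o$, we obtain

$$B(o,R')w\subseteq B(ow,R'-r)\quad\Longrightarrow\quad B(o,R)w\subseteq B(ow,R-r)\quad\text{for all }R\ge R'. \tag{2}$$

Third, let $s$ be an integer with $1\le s\le n$. Every subset $X$ of a component has a *net*: a subset of at most $n/s$ points such that every point of $X$ is within distance $2s$ of one of them. Indeed, take a maximal subset of $X$ with pairwise distances greater than $2s$. If it has at least two points, the balls of radius $s$ about its points are disjoint, and each contains at least $s$ vertices.

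By (G3) and (2), we can always reduce a radius by one using $2n$ letters. The next lemma does much better for large radii.

**Lemma 6.** Let $s$ be an integer with $\sqrt n\le s\le n$. Put $r=10s\Lambda$, and let $R\ge14r\Lambda$. For every $o\in V$ there is a word $w$ of length $O(\Lambda^2n^2/s)$ such that

$$B(o,R)w\subseteq B(ow,R-r).$$

*Proof.* Put

$$h=17n/s,\qquad j=\lceil2n/s\rceil.$$

Then $n/j\le s/2$. Also $(j+s)h=O(n)$, because $s^2\ge n$.

We build $w$ by applying words one after another. The *centre* $o$ and the other points that we track move under these words and keep their names. If the centre reaches $0$, its whole component has been mapped to $0$, and we stop.

Call a word $v$ *fast at* $o^*\in V$ if $h<|v|\le n$ and

$$\operatorname{range}(x,v)>|v|/2\quad\text{for every }x\in B(o^*,2r+1).$$

**Case 1: no word is fast at any vertex.**

Choose a net of $B(o,R)$. We treat its points one at a time. Let $y$ be the current position of the next one, and let $X=B(o,2r+1)$ be the ball about the current centre. Its diameter is at most $5r$.

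By (G2), there is a word $v$ of length at most $n$ with $\max_{x\in X}\rho(xv,y)\le5r$. If $|v|>h$, then some $x\in X$ has $\operatorname{range}(x,v)\le|v|/2$, since $v$ is not fast. By (1), we can replace $v$ by a word at most half as long that has the same effect on this $x$. By (G1), the replacement increases $\max_{x\in X}\rho(xv,y)$ by at most $5r$.

After at most $\Lambda$ replacements, we have

$$|v|\le h,\qquad \rho(xv,y)\le10r\Lambda\quad\text{for all }x\in X.$$

Suppose that no state of $X$ is $(v,j)$-settled. By Lemma 3(b), the connected set $Xv^n$ has at most $s/2$ points, so it lies in $B(ov^n,r)$. The set $X$ contains the current image of the original ball $B(o,2r)$. We apply $v^n$, at a cost of $O(n^2/s)$ letters, and are finished by (2).

Otherwise, let $x\in X$ be $(v,j)$-settled. Then

$$\rho(ov^j,yv^j)\le\rho(ov^j,xv^j)+\rho(xv^{j+1},yv^j)\le2r+1+10r\Lambda.$$

We apply $v^j$, at a cost of $O(n)$ letters, and pass to the next point of the net.

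Treating all points of the net costs $O(n^2/s)$ letters. Afterwards, every point in the image of $B(o,R)$ has distance at most

$$2s+2r+1+10r\Lambda\le13r\Lambda\le R-r$$

from the centre. This completes Case 1.

**Case 2: some word $v$ is fast at some vertex $o^*$.**

Fix this $v$ and $o^*$. We will map $B(o,2r)$ into the ball of radius $r$ about the centre, which suffices by (2).

Choose a net of $B(o,2r)$, and call its points *terminals*. They always stay within distance $2r$ of the centre. We eliminate them in phases.

*A phase.* Suppose that there are $b$ terminals, where $1\le b\le n/s$. Initially all are unmarked. Whenever possible, we apply one of the following rules.

- Mark an unmarked terminal that is within distance $2s$ of the centre.
- Mark, as a pair, two unmarked terminals that are within distance $2s$ of each other.

The phase ends when at least $b/2$ terminals are marked. We then discard those marked by the first rule and one member of each marked pair. At most $3b/4$ terminals remain, so none remain after $3\Lambda$ phases.

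By induction, after $i$ phases every point in the image of the original $B(o,2r)$ is within distance $2s(i+1)$ of the centre or of a remaining terminal. The final radius is therefore at most $2s(3\Lambda+1)\le r$. It remains to carry out one phase with $O(\Lambda n^2/s)$ letters.

*A step within a phase.* Suppose that more than $b/2$ terminals are unmarked and that neither rule applies. For each unmarked terminal $y$, choose a shortest path in $G$ from $o$ to $y$. Denote its last $2s+1$ vertices by

$$y_0,y_1,\dots,y_{2s}=y.$$

Call $y_{s+1},\dots,y_{2s}$ the *probes* of $y$. The total number $k$ of probes is at least $bs/2$. Put

$$\ell=\lceil8n/k\rceil\le\frac{17n}{bs}\le h<|v|.$$

By (G2), a word of length at most $n$ moves all probes into $B(o^*,2r+1)$. Apply Lemma 4 to their images and the word $v$, with $L=|v|$. The sum of the ranges is at least $kL/2$, while $2nL/\ell\le kL/4$. Hence some window has at least $k/(8\ell)$ hits.

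We thus obtain words $p,u$, with $|p|\le2n$ and $|u|<\ell$, such that at least $k/(8\ell)$ probes $x$ satisfy

$$xp=x'pu\quad\text{for another probe }x'. \tag{3}$$

We perform the first of the following steps that applies.

*Type A: (3) holds for probes of two different terminals.* Apply $pu^n$. The two probes merge by Lemma 3(a), so their terminals come within distance $2s$ of each other. At least one more terminal gets marked.

*Type B: for some unmarked terminal $y$, none of $y_0p,\dots,y_sp$ is $(u,j)$-settled.* Apply $pu^n$. By Lemma 3(b), the image of the path $y_0,\dots,y_s$ is a connected set of at most $s/2$ points. So $\rho(o,y)$ decreases by at least $s/2$.

*Type C: otherwise.* Apply $pu^{j+s}$. We claim that the sum of the distances from the centre to the terminals decreases by at least $k/(16\ell)$.

To prove the claim, fix an unmarked terminal $y$. Choose $i_0\le s$ such that $y_{i_0}p$ is $(u,j)$-settled. The state $z=y_{i_0}pu^j$ is fixed by $u$. For $m\ge0$, define

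$$f_m(i)=\rho(z,y_ipu^{j+m}).$$

Then

$$f_0(i_0)=0,\qquad f_{m+1}(i)\le f_m(i),\qquad |f_m(i+1)-f_m(i)|\le1.$$

If $y_ip=y_{i'}pu$, then also

$$f_{m+1}(i')=f_m(i),\qquad f_{m+1}(i)\le f_m(i)=f_{m+1}(i')\le f_m(i').$$

So we may *jump* between $i$ and $i'$, in either direction, increasing $m$ by one without increasing $f$. Consequently, a walk on the indices from $i_0$ to $2s$ with $e$ unit moves and at most $s$ jumps shows that $f_s(2s)\le e$.

Let $H$ be the set of indices of those probes of $y$ that satisfy (3). Since Type A does not apply, we can choose for each $i\in H$ a partner $i'\in\{s+1,\dots,2s\}\setminus\{i\}$ with $y_ip=y_{i'}pu$.

Suppose that at least half of the indices in $H$ have a larger partner. Walk upward from $i_0$, jumping whenever we are at such an index, and otherwise making a unit move. There are at most $s$ jumps, and the unit move from such an index is never used. Hence

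$$e\le2s-i_0-|H|/2.$$

If at least half have a smaller partner, construct the analogous downward walk from $2s$ to $i_0$ and reverse it. The same bound holds. Since $z=y_{i_0}pu^{j+s}$, we get

$$\rho(opu^{j+s},ypu^{j+s})\le\rho(o,y_{i_0})+f_s(2s)\le\rho(o,y)-|H|/2.$$

Summing over the unmarked terminals proves the claim.

*The cost of a phase.* The sum of the distances from the centre to the $b$ terminals is at most $2rb$ and never increases.

There are at most $b$ steps of Type A and at most $4rb/s$ steps of Type B. Each costs $O(n\ell)=O(n^2/(bs))$ letters.

A step of Type C decreases the sum by at least $bs/(32h)$. So there are at most $64rh/s=O(rn/s^2)$ such steps, and each costs $O(n)$ letters.

The total is $O(rn^2/s^2)=O(\Lambda n^2/s)$, as required. ∎

*Proof of Proposition 5.* A component is contained in a ball of radius $n$. Put $R_0=560\sqrt n\,\Lambda^{5/2}$.

Suppose that its current image lies in a ball of radius $R$, where $R_0\le R\le n$. Take $s=\lfloor R/(280\Lambda^2)\rfloor$. Then $s\ge\sqrt n$, and Lemma 6 applies as long as the radius is at least $R/2$. Using it $O(\Lambda)$ times halves the radius, at a cost of $O(\Lambda^5n^2/R)$ letters.

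Summing over successive halvings, we reach radius at most $R_0$ with $O(\Lambda^5n^2/R_0)$ letters. By (G3) and (2), at most $2nR_0$ further letters reduce the radius to zero. Both costs are $O(n^{3/2}\Lambda^{5/2})$. ∎

### 3.2. Proof of Theorem 1

The relation $M$ below, its acyclicity, the use of extremal states, and the induction on quotients come from Trahtman [5]. We include the arguments for completeness.

Let $\mathcal A=(Q,\Sigma)$ be strongly connected and aperiodic, with $|Q|\ge2$. Consider the digraph on ordered pairs of distinct states, with an edge $(x,y)\to(xa,ya)$ whenever $xa\ne ya$. Let $M$ be a strongly connected component of this digraph that no edge leaves.

Regard the pairs in $M$ as *arcs* on $Q$. Every word either maps an arc to an arc or merges its endpoints. Every arc can be mapped to every other arc.

These arcs form no directed cycle. Otherwise, take a shortest cycle $q_0,q_1,\dots,q_m=q_0$, where $m\ge2$. By minimality, every word collapses either all of its arcs or none. Choose $u$ with $(q_0,q_1)u=(q_1,q_2)$. Since $q_1=q_0u$, aperiodicity gives a least $i\ge1$ such that $u^i$ collapses $(q_0,q_1)$. Then $u^{i-1}$ collapses $(q_1,q_2)$ but not $(q_0,q_1)$, a contradiction.

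Let $V$ be the set of endpoints of arcs. In $\mathcal A_V$, let $G$ be the graph obtained by forgetting the directions of the arcs. Letters of $\mathcal A_V$ also map arcs to arcs or collapse them, so (G1) holds.

For (G2), map an arc containing $x$ to an arc containing $y$. Both endpoints stay in $V$ throughout, and $x$ ends within distance one of $y$. By (1), a word of length at most $|V|$ has the same effect on $x$.

For (G3), acyclicity gives a state with no outgoing arc. The state $0$ has no outgoing arc either. Since $\mathcal A$ is strongly connected, some word of length at most $|V|$ takes $x$ to such a state in $\mathcal A_V$. This word merges $x$ with all its out-neighbours. Then move the image of $x$, in the same way, to a state with no incoming arc. This merges it with the images of all the in-neighbours of $x$.

Thus Proposition 5 applies to $\mathcal A_V$. A word that maps a component $K\subseteq V$ to one state in $\mathcal A_V$ also does so in $\mathcal A$. Indeed, if some prefix sends a point of $K$ outside $V$ in $\mathcal A$, then it sends all of $K$ to that same state.

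Put $g(m)=\sqrt m\,\lceil\log_2m\rceil^{5/2}$, and let $C$ be the constant in Proposition 5. We show by induction on $|Q|$ that $\mathcal A$ has a reset word of length at most $2C(|Q|-1)g(|Q|)$. The case $|Q|=1$ is trivial.

The components of $G$ in $V$, together with the singletons of $Q\setminus V$, are the classes of a congruence of $\mathcal A$. Suppose that there are $m$ classes. Then $m<|Q|$ and $|V|\le2(|Q|-m)$. The quotient is strongly connected and aperiodic. A reset word for the quotient maps $Q$ into one class, which we then map to one state. The total length is at most

$$2C(m-1)g(m)+C|V|\,g(|V|)\le2C(|Q|-1)g(|Q|).$$

This proves Theorem 1. ∎

## 4. Arbitrary aperiodic automata

We return to the standing assumption of Section 2. For $S\subseteq V$, write $S\cdot w=Sw\setminus\{0\}$.

**Proposition 7.** Suppose that every state of $V$ is reachable from every other state of $V$. If $n$ exceeds an absolute constant, there is a word $w$ with

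$$|w|\le4n^{1.99}\qquad\text{and}\qquad |V\cdot w|<n^{0.99}.$$

Throughout the proof, $n$ is large and

$$\tau=n^{0.99},\qquad\alpha=n^{-0.01},\qquad\gamma=\alpha^4/256,\qquad t=\lceil n^{0.065}\rceil.$$

We define a function $\phi$ on pairs that no word increases. Aperiodicity forces $\phi$ to vary on every large set. We then show that, if the proposition fails, $\phi$ is almost constant on some large set.

### 4.1. A monotone function on pairs

Consider the digraph on ordered pairs of distinct states of $V$, with edges given by the letters. List its strongly connected components as $K_1,K_2,\dots$, so that no edge increases the index. Assign to them consecutive intervals in $[0,1]$, of lengths $|K_1|/n^2,|K_2|/n^2,\dots$.

For $(x,y)\in K_i$, let $\phi(x,y)$ be the midpoint of the interval of $K_i$. Put $\phi(x,y)=0$ if $x=y$ or if either state is $0$. Then

$$0\le\phi(xw,yw)\le\phi(x,y)\le1 \tag{4}$$

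for all states $x,y$ and words $w$. Writing $\xi^+=\max(\xi,0)$, define

$$\delta_q(x,y)=\min\left\{1,\ \frac{(\phi(x,q)-\phi(y,q))^++(\phi(q,x)-\phi(q,y))^+}{\gamma}\right\}.$$

This measures how much $\phi$ falls when $x$ is replaced by $y$ while its partner $q$ stays in place.

**Lemma 8.** If $D\subseteq V$ and $|D|\ge\alpha^2n/4$, then

$$\sum_{x,y,q\in D}\delta_q(x,y)\ge|D|^3/16.$$

*Proof.* Put $m=|D|$ and $P=m(m-1)\ge m^2/2$. Fix a real number $c$, and consider the components $K_i$ whose midpoints are at distance less than $\gamma$ from $c$. We claim that together they contain at most $P/2$ pairs from $D^2$.

If there is only one such component, this follows from aperiodicity. A component cannot contain both $(x,y)$ and $(y,x)$, since some word would then exchange $x$ and $y$.

If there are several, the total length of their intervals is at most twice the distance between the extreme midpoints, and hence at most $4\gamma$. They therefore contain at most $4\gamma n^2\le m^2/4\le P/2$ pairs.

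Thus at least $m^2/4$ pairs in $D^2$ have $|\phi-c|\ge\gamma$. Taking $c=\phi(y,q)$ for each $(y,q)\in D^2$ gives

$$\sum_{x,p,y,q\in D}\min\{1,\ |\phi(x,p)-\phi(y,q)|/\gamma\}\ge m^4/4.$$

By the triangle inequality through $\phi(y,p)$, each summand is at most

$$\delta_p(x,y)+\delta_p(y,x)+\delta_y(p,q)+\delta_y(q,p).$$

So $4m\sum_{x,y,q\in D}\delta_q(x,y)\ge m^4/4$. ∎

### 4.2. Sets on which no word makes fast progress

For $S\subseteq V$, define

$$\Phi(S)=|S|+\frac1n\sum_{x,y\in S}\phi(x,y).$$

Then $0\le\Phi(S\cdot w)\le\Phi(S)\le2n$. Call a random subset $S$ of $V$ *resistant* if

$$\mathbb E[\Phi(S)-\Phi(S\cdot w)]\le|w|/\tau\quad\text{for every word }w.$$

We have $\sum_{x,y\in S\cdot w}\phi(x,y)\le\sum_{x,y\in S}\phi(xw,yw)$. A resistant set therefore satisfies both

$$\mathbb E\bigl[|S|-|S\cdot w|\bigr]\le|w|/\tau \tag{5}$$

and

$$\mathbb E\sum_{x,y\in S}\bigl(\phi(x,y)-\phi(xw,yw)\bigr)\le n|w|/\tau. \tag{6}$$

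Inequality (6) concerns moving both entries of a pair. The next lemma shows that $\phi$ also rarely falls much when only one entry is moved.

**Lemma 9.** If $S$ is resistant and $|w|\le3nt$, then

$$\frac1{n^2}\,\mathbb E\sum_{x,q\in S}\delta_q(x,xw)=O(1/t).$$

*Proof.* Put $\pi(x)=\Pr(x\in S)$.

*Step 1: a typical $x\in S$ reaches $xw$ by a much shorter word.* Apply Lemma 4 to the states of $S$, with $L=3nt$ and $\ell=\lceil\tau^{1/3}\rceil$. Note that $t\le\ell\le L$.

By Lemma 3(a), each state that is hit in a window $(p,u)$ is merged with another state of $S$ by $pu^n$. Hence

$$\operatorname{hit}(p,u)\le2\bigl(|S|-|S\cdot pu^n|\bigr).$$

By (5), $\mathbb E\operatorname{hit}(p,u)\le2(3nt+n\ell)/\tau\le8n\ell/\tau$. Lemma 4 and (1) now give

$$\sum_{x\in V}\pi(x)\,d(x,xw)\le\frac{2nL}{\ell}+\frac{16nL\ell^2}{\tau}=O(n^2t\,\tau^{-1/3}). \tag{7}$$

*Step 2: iterate the shorter word.* Fix $x\in V$, and let $v$ be a shortest word with $xv=xw$. Put

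$$e(x)=\frac1n\,\mathbb E\Bigl[\mathbf 1(x\in S)\sum_{q\in S}\delta_q(x,xw)\Bigr].$$

If $q$ is $(v,t)$-settled, then (4) gives

$$\phi(xw,q)\ge\phi(xv^{t+1},qv^t)=\phi(xv^{t+1},qv^{t+1}),$$

and likewise with the two entries exchanged. So $\gamma\,\delta_q(x,xw)$ is at most the sum of the decreases of $\phi(x,q)$ and $\phi(q,x)$ under $v^{t+1}$. These decreases vanish when $q=x$. By (6), the settled states $q$ contribute at most $(t+1)|v|/(\gamma\tau)$ to $e(x)$.

Let $X$ be the set of states in $S$ that are not $(v,t)$-settled. By Lemma 3(b),

$$|X|\le|Xv^n|+|S|-|S\cdot v^n|\le n/t+|S|-|S\cdot v^n|.$$

By (5), these states contribute at most $1/t+|v|/\tau$ to $e(x)$. Hence

$$e(x)\le\frac1t+\frac{3t\,d(x,xw)}{\gamma\tau}.$$

We also have $e(x)\le\pi(x)$. Using this second bound when $\pi(x)\le1/t$, and the first otherwise, we obtain

$$e(x)\le\frac1t+\frac{3t^2\,\pi(x)\,d(x,xw)}{\gamma\tau}.$$

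Finally, by (7),

$$\frac1n\sum_{x\in V}e(x)\le\frac1t+O\!\left(\frac{nt^3}{\gamma\tau^{4/3}}\right)=\frac1t+O(n^{-0.085})=O(1/t).$$

This is the required bound. ∎

### 4.3. Proof of Proposition 7

Suppose, for a contradiction, that

$$|V\cdot w|\ge\alpha n\quad\text{whenever }|w|\le4n\tau. \tag{8}$$

**A sequence of resistant sets.** For $x,y\in V$, fix a word $u(x,y)$ of length at most $n$ that takes $x$ to $y$. Let $X_1,Y_1,X_2,Y_2,\dots$ be independent uniform elements of $V$, and put $U_i=u(X_i,Y_i)$.

Choose a word $g_0$ minimizing $\Phi(V\cdot g)+|g|/\tau$, and put $S_0=V\cdot g_0$. Inductively, choose a word $g_i$ minimizing

$$\mathbb E\,\Phi(S_{i-1}\cdot U_ig)+|g|/\tau,$$

and put $S_i=S_{i-1}\cdot U_ig_i$. The minima exist because $\Phi$ is bounded. The words $g_i$ are deterministic: they depend on the distributions, not on the outcomes.

Comparing $g_i$ with $g_iw$ shows that each $S_i$ is resistant. Comparing $g_i$ with the empty word and telescoping shows that $\sum_i|g_i|\le2n\tau$.

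Run this process for $t\lceil\tau/t\rceil\le2\tau$ rounds. The total word has length at most $4n\tau$. By (8), all the sets $S_i$ have at least $\alpha n$ elements in every outcome.

Divide the rounds into $\lceil\tau/t\rceil$ blocks of $t$ rounds. In some block, the words $g_i$ have total length at most $2nt$. Keep this block, and renumber so that its rounds are $1,\dots,t$ and its sets are $S_0,\dots,S_t$. For $0\le a\le b\le t$, put

$$W_{ab}=U_{a+1}g_{a+1}\cdots U_bg_b.$$

Then $|W_{ab}|\le3nt$, the word $W_{ab}$ is independent of $S_a$, and $S_b=S_a\cdot W_{ab}$. We write $\operatorname{avg}$ for the average over all pairs $0\le a<b\le t$.

**The sets overlap.** By the Cauchy–Schwarz inequality,

$$\sum_{a,b=0}^t|S_a\cap S_b|\ge(t+1)^2\alpha^2n.$$

The diagonal terms contribute at most $(t+1)n$. Therefore

$$\operatorname{avg}\mathbb E|S_a\cap S_b|\ge\alpha^2n-n/t\ge\alpha^2n/2. \tag{9}$$

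**One round has little influence on a given state.** We use an entropy argument of a kind familiar from random walks [2]. For a fixed state $z$, let $I_{ab}(z)$ be the mutual information, with natural logarithms, between $(X_{a+1},Y_{a+1})$ and $zW_{ab}$. Define

$$\eta_{ab}=\frac1n\,\mathbb E\sum_{z\in S_a}I_{ab}(z).$$

Since $S_a\subseteq VW_{0a}$, we have

$$\eta_{ab}\le\frac1n\sum_{z\in V}\mathbb E\,I_{ab}(zW_{0a}).$$

The term $\mathbb E\,I_{ab}(zW_{0a})$ is the conditional mutual information between $(X_{a+1},Y_{a+1})$ and $zW_{0b}$, given the pairs chosen in rounds $1,\dots,a$. By the chain rule, its sum over $a<b$ is at most the entropy of $zW_{0b}$, and hence at most $\ln(n+1)$. Thus

$$\operatorname{avg}\eta_{ab}=O\!\left(\frac{\log n}{t}\right). \tag{10}$$

**Replacing the word by an independent copy.** Fix $a<b$, and abbreviate

$$S=S_a,\qquad (X,Y)=(X_{a+1},Y_{a+1}),\qquad W=W_{ab}=u(X,Y)\,T,$$

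where $T=g_{a+1}W_{a+1,b}$. The random objects $S,X,Y,T$ are independent. Independently of these and of each other, let $W'$ be a copy of $W$ and let $z$ be uniform in $V$. Put $Z=zW$ and $Z'=zW'$.

Let $f(S,z,X,Y,Z)$ take values in $[0,1]$ and vanish when $z\notin S$. Let $f'$ be the same expression with $Z'$ in place of $Z$. We claim that

$$\mathbb Ef\le2\,\mathbb Ef'+2\eta_{ab},\qquad \mathbb Ef'\le2\,\mathbb Ef+2\eta_{ab}. \tag{11}$$

To see this, condition on $S$ and $z$. Let $P$ and $P'$ be the distributions of $((X,Y),Z)$ and $((X,Y),Z')$. Then $P'$ is the product of the two marginals of $P$. Jensen's inequality gives

$$I_{ab}(z)=\sum P\ln\frac{P}{P'}\ \ge\ -2\ln\sum\sqrt{PP'}\ \ge\ \sum\bigl(\sqrt P-\sqrt{P'}\bigr)^2.$$

Pointwise, $P\le2P'+2(\sqrt P-\sqrt{P'})^2$, and the same holds with $P$ and $P'$ exchanged. Multiplying by $f$, summing, and averaging over $S$ and $z$ proves (11).

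**The main inequality.** We have $XW=YT$ and $zW=Z$. By (4), $\phi(YT,Z)\le\phi(X,z)$, and so

$$\phi(Y,Z)-\phi(X,Z)\le\bigl[\phi(Y,Z)-\phi(YT,Z)\bigr]+\bigl[\phi(X,z)-\phi(X,Z)\bigr].$$

The same inequality holds with the entries of every pair exchanged. Consequently,

$$\delta_Z(Y,X)\le\delta_Z(Y,YT)+\delta_X(z,Z). \tag{12}$$

Define

$$\begin{aligned}
A&=\mathbb E\bigl[\mathbf 1(X,Y,z,Z\in S)\,\delta_Z(Y,X)\bigr],\\
A_1&=\mathbb E\bigl[\mathbf 1(Y,z,Z\in S)\,\delta_Z(Y,YT)\bigr],\\
A_2&=\mathbb E\bigl[\mathbf 1(X,z\in S)\,\delta_X(z,Z)\bigr].
\end{aligned}$$

Let $A'$ and $A_2'$ be the corresponding expectations with $Z'$ in place of $Z$. By (12), $A\le A_1+A_2$. Using (11) twice gives

$$A'\le2A_1+4A_2'+6\eta_{ab}. \tag{13}$$

**An upper bound for $A'$.** Since $W'$ is independent of $S$, Lemma 9 gives

$$A_2'=\frac1{n^2}\,\mathbb E\sum_{x,q\in S}\delta_q(x,xW')=O(1/t).$$

To estimate $A_1$, choose one preimage in $S$ for each element of $S\cdot W$. There are $|S|-|S\cdot W|$ other elements of $S$. Hence

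$$\sum_{x\in S:\ xW\in S}\delta_{xW}(Y,YT)\le\sum_{q\in S}\delta_q(Y,YT)+|S|-|S\cdot W|.$$

By independence, (5) and Lemma 9,

$$A_1\le\frac1{n^2}\,\mathbb E\sum_{y,q\in S}\delta_q(y,yT)+\frac{3t}{\tau}=O(1/t).$$

Together with (10) and (13), these estimates give

$$\operatorname{avg}A'=O(n^{-0.065}\log n). \tag{14}$$

**A lower bound for $A'$.** Put $D=S\cap(S\cdot W')$. This set has the same distribution as $S_a\cap S_b$. Every $q\in D$ is the image under $W'$ of at least one state of $S$. Also, $X,Y,z$ are independent and uniform given $S$ and $W'$. By Lemma 8,

$$A'\ge\frac1{n^3}\,\mathbb E\sum_{x,y,q\in D}\delta_q(y,x)\ \ge\ \frac1{16}\,\mathbb E\left[\left(\Bigl(\frac{|D|}{n}-\frac{\alpha^2}{4}\Bigr)^{+}\right)^{3}\right].$$

Jensen's inequality and (9) now give

$$\operatorname{avg}A'\ge\frac1{16}\left(\frac{\alpha^2}{4}\right)^3=\frac{n^{-0.06}}{1024}.$$

For large $n$ this contradicts (14). So (8) is false, which proves Proposition 7. ∎

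### 4.4. Proof of Theorem 2

Let $\mathcal A=(Q,\Sigma)$ be aperiodic. Call a strongly connected component *terminal* if no transition leaves it.

Let $C$ be a nonterminal component with $m$ states. If $m$ is large, Proposition 7 applied to $\mathcal A_C$ gives a word of length at most $4m^{1.99}$ that leaves fewer than $m^{0.99}$ nonzero states in the image of $C$. Any state of $\mathcal A_C$ can be sent to $0$ by a word of length at most $m$. Removing the remaining states one at a time therefore gives a word $w_C$ such that, in $\mathcal A$,

$$Cw_C\cap C=\varnothing,\qquad |w_C|=O(m^{1.99}).$$

For bounded $m$, removing all states one at a time gives the same conclusion.

Apply the words $w_C$ in a topological order of the nonterminal components. A component that has been emptied is never entered again, so the product maps $Q$ into the union of the terminal components.

Each terminal component is a strongly connected aperiodic subautomaton. Reset these one after another, using Theorem 1. The resulting image has exactly one state in each terminal component. This is the minimum possible rank, since each terminal component is invariant.

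Summing over all components, the total length is

$$O\Bigl(\sum_C|C|^{1.99}\Bigr)=O(|Q|^{1.99}).$$

This proves Theorem 2. ∎
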